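\documentclass[12pt]{article}
\usepackage{a4,amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\te}{\tilde\epsilon}
\newcommand{\dd}{{\rm d}}

\begin{document}

\begin{center}
{\Large\sffamily Critical Exponents of Disorder Driven Lock-In Transitions\\
at Arbitrary Commensurability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small {\bf Abstract.}
A density wave pinned by impurities and by a $p$-fold lattice potential has a continuous lock-in transition in $D=4-\epsilon$ dimensions if $p>p_c=6/(\pi\sqrt\epsilon)$. Its exponents have been calculated only to lowest order, close to $p_c$ and for interfaces ($p=\infty$).

Here we derive the functional renormalization group equations to two loops and obtain the correlation length exponent $\nu$ for every $p>p_c$, including the first correction to the leading order. The lattice potential generates a term $\cos p\phi$ in the disorder correlator which is missing from the earlier flow equations. It reshapes the cusp of the correlator and changes $\nu$ already at leading order. For $p=\infty$ we find $1/\nu=1.739\sqrt\epsilon-0.321\,\epsilon$ in place of the published value $2\sqrt\epsilon$. The known result at $p_c$ is recovered as a limit.}
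\end{quote}

A modulated structure in a real crystal is usually pinned both by the lattice and by impurities. This happens for [1,2]:\\
(i) charge density waves whose wave vector is $1/p$ of a reciprocal lattice vector;\\
(ii) flux lines parallel to the planes of a layered superconductor;\\
(iii) $XY$ magnets with $p$ easy directions in a random field;\\
(iv) interfaces in disordered crystals.

At zero misfit and without vortices, the distortions $\phi({\bf x})$ have the energy
\begin{equation}
{\cal H}=\gamma\int\dd^Dx\left\{\tfrac12(\nabla\phi)^2-v\cos p\phi+V({\bf x},\phi)\right\}.
\label{H}
\end{equation}
The random potential $V$ has short range correlations in ${\bf x}$. In cases (i)--(iii) it is $2\pi$-periodic in $\phi$.

For $v=0$ and $2<D<4$ the impurities produce the {\it Bragg glass}, in which $\overline{\phi^2}\simeq(\pi^2\epsilon/9)\ln L$. It is described by the functional renormalization group (FRG) [3]. The two-loop FRG [4] and the non-Gaussian corrections [5] are known for this case.

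A finite {\it lattice potential} was included in the FRG by Emig and Nattermann [6], whose results are discussed further by Nattermann, Emig and Bogner [1]. A weak $v$ is irrelevant for $p>p_c$, and the wave then locks in continuously at a threshold $v_c$, with $\xi\sim(v-v_c)^{-\nu}$. A double expansion in $\epsilon$ and
\[
\mu=p^2/p_c^2-1
\]
gave $1/\nu=4\mu$. For interfaces the same method gave $1/\nu=2\sqrt\epsilon$ [7]. In this case the range of the disorder correlator flows to infinity, so it corresponds to $p=\infty$. A variational calculation had predicted a first order transition [8], but ground state computations in $D=3$ find a continuous one [9]. We know of no calculation of $\nu$ beyond those of [6,7].

\bigskip

Below we take $\epsilon\to0$ at {\it any fixed} $\mu>0$. To state the results, put
\begin{equation}
\te=\frac{\epsilon}{1+\mu},\qquad y_*=\frac{\epsilon-\te}{2},\qquad
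w_0(u)=\sqrt{4\te u^2+8y_*(1-\cos u)}.
\label{w0}
\end{equation}
Let $\chi(u)$ be the decaying solution on $u>0$ of the following equation, and use it as a weight:
\begin{equation}
\chi''=\frac{\lambda}{w_0}\chi,\quad\chi(0)=1,\qquad
\av{A}=\frac{\int_0^\infty\chi A\,\dd u}{\int_0^\infty\chi\,\dd u}.
\label{chi}
\end{equation}
We find the following.\\
(i) To leading order, $1/\nu$ is the unique positive root $\lambda_0$ of
\begin{equation}
\Xi(\lambda)\equiv\lambda^2-8y_*+4y_*\av{\cos u}=0.
\label{Xi}
\end{equation}
It satisfies $4y_*<\lambda_0^2<8y_*$. The earlier flow equations correspond to omitting the last term of $\Xi$, so they overestimate $1/\nu$ for every $\mu$.\\
(ii) With the next order included,
\begin{equation}
\frac1\nu=\lambda_0-\frac{\av{Q}}{\Xi'(\lambda_0)}+O(\epsilon^{3/2}\ln\epsilon),
\label{nu}
\end{equation}
where $Q$ is given in (\ref{Q}). The two terms are of order $\sqrt\epsilon$ and $\epsilon$.\\
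(iii) For $p=\infty$,
\begin{equation}
\frac1\nu=1.739\,\sqrt\epsilon-0.321\,\epsilon+\dots
\label{nuinf}
\end{equation}

These are results of perturbative renormalization theory, in the same sense as those of [1,4,6,7]. Three published results enter the derivation: the two-loop FRG at $v=0$, perturbative dimensional reduction, and the two-loop Kosterlitz--Thouless coefficient. Each is stated where it is used.

\bigskip

We begin with the {\it marginal couplings}. Put $u=p\phi$ and write the correlator of $V$ as $8\pi^2p^{-4}R(u-u')\,\delta({\bf x}-{\bf x}')$. Define
\[
\Delta(u)=-R''(u),\qquad w(u)=\Delta(0)-\Delta(u),\qquad t=\Delta(0)-4 .
\]
In this normalization $\overline{u^2}$ grows at the rate $\Delta(0)$ with $l=\ln L$, and $\cos u$ is marginal at $t=0$. Since $w$ has a cusp, $w'(0)$ always means the derivative from the right.

The constant $4$ in $\Delta=4+t-w$ represents a Gaussian random force. We treat it exactly by shifting $u$ by the linear response $u_G$ to this force. It then enters only the lattice term, through
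\[
\overline{e^{iu_G({\bf x}+{\bf r})-iu_G({\bf x})}}=(a/r)^4\qquad(D=4),
\]
where $a$ is a microscopic length. The marginal couplings of this theory are $\gamma$, $t$, the function $w$, and
\[
y=(vp^2a^2)^2/32 .
\]
The other perturbations are irrelevant, with eigenvalues of at most $-2$. They include the temperature, the harmonics $\cos nu$ with $n\ge2$, higher cumulants of the disorder, and disorder terms which change under a common shift of all replicas.

For $u=O(1)$ we count $t,w=O(\sqrt\epsilon)$ and $y=O(\epsilon)$, as the solution will confirm. We need $\partial_l\Delta$ through order $\epsilon^{3/2}$ and $\partial_l\ln y$ through order $\epsilon$. To this accuracy all loop integrals can be taken in $D=4$, and $\epsilon$ enters only as the canonical dimension of $\Delta$. A constant of order $\epsilon$ in $\partial_l\ln y$ merely shifts the origin of $t$, and we omit it.

\bigskip

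At {\it one loop} the lattice potential has two effects. Let $G(r)=1/(4\pi^2r^2)$ and let $\ell$ denote the logarithm $\int\dd r/r$. First, the second order change of the energy density in a slowly varying background, in units of $\gamma/p^2$, is
\begin{equation}
-\frac{v^2p^4}{4}\int\dd^4r\,G(r)\frac{a^4}{r^4}\cos({\bf r}\cdot\nabla u)
={\rm const}+\tfrac12\,y\ell\,(\nabla u)^2 .
\label{stiff}
\end{equation}
Hence $\partial_l\ln\gamma=y$. Because $\Delta\propto\gamma^{-2}$, this contributes $-2y\Delta$ to $\partial_l\Delta$, as in [6,7].

Second, $\cos(u+u_G)$ is itself a random potential. Its covariance for two backgrounds which differ by $u$ adds to the correlator the term
\begin{equation}
\delta R=\frac1{8\pi^2}\,\frac{v^2p^4}{2}\cos u\int\dd^4r\,\frac{a^4}{r^4}=4y\ell\cos u .
\label{source}
\end{equation}
This term is absent from the flow equations of [6,7], although it is of the same order as $-2y\Delta\simeq-8y$.

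Dimensional reduction provides an independent check. For a smooth correlator, perturbation theory for the four-dimensional random force problem agrees to all orders with that for the thermal sine-Gordon model in two dimensions [10]. In the thermal model $\Delta(0)$ is replaced by $T/(2\pi K)=4$, where $K=\gamma/p^2$, and (\ref{stiff}) is replaced by
\[
-\frac{v^2p^4}{32\pi}\int\dd^2r\,\frac{a^4}{r^4}\cos({\bf r}\cdot\nabla u)
={\rm const}+\tfrac12\,y\ell\,(\nabla u)^2 .
\]
The thermal flow is therefore $\partial_lt=-4y$. Equations (\ref{stiff}) and (\ref{source}) give $-8y+4y$, which agrees. Without (\ref{source}) the two results would differ by a factor of two.

\bigskip

At {\it two loops} we use a mass $m$ as infrared cutoff. The one-loop integral becomes
\[
\ell=8\pi^2\!\int\dd^4r\,G^2=\int_a^\infty\! m^2rK_1^2(mr)\,\dd r\simeq K_0(ma)-\tfrac12 .
\]
Only one further integral occurs. In it a one-loop bubble, which behaves as $1/(2\pi^2r^4)$, is closed by the displacement correlator $8\pi^2(G*G)(r)=K_0(mr)$:
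\begin{equation}
I=\int_a^\infty\frac{\dd r}{r}K_0(mr)+{\rm const}=\tfrac12\ell^2+\tfrac12\ell+{\rm const}.
\label{I}
\end{equation}
The bubble is either $8\pi^2G^2$ or the normalized integrand of (\ref{source}). The two differ only near the cutoffs. This difference is absorbed by a finite redefinition $R\to R+{\rm const}\cdot y\cos u$, which does not affect exponents.

For $v=0$ the correction to $R$ through two loops is [4]
\begin{equation}
\tfrac12w^2\ell+w\,[w'^2-w'(0)^2]\,I+\tfrac12w^2w''\ell^2 .
\label{known}
\end{equation}
The new graphs have two lattice vertices and one vertex $R$, and hence four replica indices. At $T=0$ they contribute to $R$ when two propagators join these indices into two groups. There are three possibilities.\\
(a) Each lattice vertex is joined to $R$. These graphs describe the displacement $\delta u$ caused by the lattice force. By (\ref{source}), two replicas $\alpha,\beta$ have $\frac12\overline{(\delta u_\alpha-\delta u_\beta)^2}=4y(1-\cos u)I$. This multiplies the perturbative part $w-t$ of $R''$.\\
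(b) Both propagators join $R$ to the same lattice vertex. This is the first term of the Debye--Waller factor $e^{-t\ell}$ which multiplies (\ref{source}).\\
(c) The lattice vertices are joined to each other. The graph then contains $\overline{\sin u({\bf x})\cos u({\bf x}')}$, which vanishes in a uniform background.\\
None of these graphs contains $R'''(0)$, so the cusp causes no ambiguity. Their sum is
\begin{equation}
4y\,(w-t)(1-\cos u)\,I-4yt\,\ell^2\cos u .
\label{new}
\end{equation}

To first order in $v$, the amplitude of the lattice potential is multiplied by $\overline{\cos u}=\exp(-\overline{u^2}/2)$. The third cumulant of $u$ vanishes by symmetry and the fourth is of higher order [5]. The perturbative part of $\overline{u^2}$ consists of $t\ell$ and of the one-loop correction $-w'(0)^2$ to $\Delta(0)$, closed as in (\ref{I}). Therefore
\begin{equation}
\delta\ln y=-t\ell+w'(0)^2I+O(y).
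\label{dy}
\end{equation}
In the stiffness, terms linear in $R'''(0)$ are excluded by the symmetry $u\to-u$. The only correction to $\partial_l\ln\gamma=y$ is thus a multiple of $yt$.

The $\ell^2$ terms in (\ref{known})--(\ref{dy}) equal those obtained by iterating the one-loop flow, as renormalizability requires. The terms linear in $\ell$ give the flow itself. Apart from a constant, they contribute $\Phi+4y(1+t/2)\cos u$ to $\partial_lR$, where
\begin{equation}
\Phi=\tfrac12w^2+\tfrac12wE,\qquad E=w'^2-w'(0)^2+4y(1-\cos u).
\label{Phi}
\end{equation}
They also give $\partial_l\ln y=-t+\frac12w'(0)^2+O(y)$.

Two changes of variables simplify this. We take $y(1+t/2)$ as the new $y$. Since $\partial_lt=-w'(0)^2+O(\epsilon,y)$, this also removes $w'(0)^2$ from the flow of $y$. We then replace $\gamma$ by $\gamma(1+cy)$. Since $\partial_ly=-ty$ at lowest order, $c$ can be chosen to remove the term $yt$ from the flow of $\ln\gamma$. Otherwise these steps alter only the $O(y)$ term of $\partial_l\ln y$. We arrive at $\partial_l\ln\gamma=y$ and
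\begin{align}
\partial_l\Delta&=(\epsilon-2y)\Delta+4y\cos u-\Phi'',\label{flowD}\\
\partial_l\ln y&=4-\Delta(0)+\alpha y .\label{flowy}
\end{align}

The number $\alpha$ does not depend on $w$. It can therefore be found for $\epsilon=0$ and smooth $w$, where dimensional reduction holds. Then $\Phi''(0)=0$, and $z=t/2$ obeys
\[
\partial_lz=-2y(1+z),\qquad\partial_ly=-2zy+\alpha y^2 .
\]
The separatrix is $y=\frac12z^2[1-(4+\alpha)z/6+\dots]$, and on it $\partial_lz=-z^2-(2-\alpha)z^3/6$. The flow on the Kosterlitz--Thouless separatrix is known to be $\partial_lz=-z^2-\frac12z^3+\dots$, with a cubic coefficient that is invariant under reparametrization [11]. Consequently
\begin{equation}
\alpha=-1 .
\end{equation}

\bigskip

We now determine the {\it critical fixed point}. Write $y$ for its fixed point value and $\te=\epsilon-2y$. Then $\Delta(0)=4-y$ and
\begin{equation}
\Phi''=\te\Delta+4y\cos u,\qquad\Phi(0)=\Phi'(0)=0 .
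\label{fp}
\end{equation}
Since $R$ is periodic, $\Delta$ has zero mean over its period $2\pi p$.

For $u$ of order $p$ we have $w=O(1)$. In this region the terms with $\cos u$ acquire a smooth prefactor, but they oscillate rapidly and change $\Phi$ only by $O(\epsilon)$. The solution is thus that of the Bragg glass with $\epsilon$ replaced by $\te$:
\[
w=\frac{\te}{6}\,u\,(2\pi p-u),\qquad\Delta(0)=\frac{\pi^2p^2\te}{9}.
\]
The condition $\Delta(0)\simeq4$ gives $\te=\epsilon p_c^2/p^2$ and $y=y_*$, as in (\ref{w0}). For $1\ll u\ll p$ the $O(\epsilon)$ change of $\Phi$ changes $w$ by $O(\sqrt\epsilon/u)$. This shifts the mean of $\Delta$ by $O(\epsilon\ln\epsilon)$. Hence $\te$ has no correction of relative order $\sqrt\epsilon$.

For $u=O(1)$ the lattice term is essential. Integrating (\ref{fp}) twice gives $\Phi=\frac12w_0^2-\te P+O(\epsilon^2)$, where $P(u)=\int_0^u(u-u')\,w_0(u')\,\dd u'$. By (\ref{Phi}),
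\begin{equation}
w+\tfrac12E=w_0-\te P/w_0+O(\epsilon^{3/2}).
\label{inner}
\end{equation}
The correlator thus has a layer of width $\phi\sim1/p$ around its cusp. This layer relaxes at a rate of order $\sqrt\epsilon$, which is also the growth rate of the unstable mode. It cannot be eliminated adiabatically, and this is why $\nu$ changes at leading order.

\bigskip

To obtain the {\it correlation length exponent} we perturb the fixed point by $\delta y=ye^{\lambda l}$, $\delta w=f(u)e^{\lambda l}$ and $\delta\Phi=\psi(u)e^{\lambda l}$. From (\ref{flowy}), the amplitude of $\delta\Delta(u)$ is $-(\lambda+y+f)$. Equations (\ref{flowD}) and (\ref{Phi}) then give
\begin{align*}
\psi''&=(\lambda-\te)(\lambda+y+f)-2y(4-w)+4y\cos u+O(\epsilon^2),\\
\psi&=(w+\tfrac12E)f+w\,[\,w'f'-w'(0)f'(0)+2y(1-\cos u)\,].
\end{align*}
We solve the second equation for $f$, using (\ref{inner}), and insert the result in the first:
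\begin{equation}
\psi''-\frac{\lambda}{w_0}\psi=\lambda^2-8y+4y\cos u+Q,
\label{psi}
\end{equation}
\begin{equation}
Q=\lambda(y-\te)+2yw_0-\te f+\frac{\lambda\te Pf}{w_0^2}
-\lambda\,[\,w_0'f'-w_0'(0)f'(0)+2y(1-\cos u)\,].
\label{Q}
\end{equation}
Here $Q=O(\epsilon^{3/2})$. In it we may therefore set $\lambda=\lambda_0$ and $f=\psi/w_0$, with $\psi$ the solution of (\ref{psi}) for $Q=0$.

Both $w$ and $f$ vanish linearly at $u=0$, so $\psi(0)=\psi'(0)=0$. Matching to the region $u\sim p$ forbids the homogeneous solution which grows as $\exp({\rm const}\sqrt u)$. If we multiply (\ref{psi}) by $\chi$ and integrate, the left side vanishes. What remains is $\Xi(\lambda)+\av Q=0$, which yields (\ref{Xi}) and (\ref{nu}).

There are also slow modes with $\lambda=O(\epsilon)$, which live at $u\sim p$. In that region $\delta y$ couples only to the overall amplitude of $\Delta$. The remaining modes keep their Bragg glass eigenvalues $\te\,[1-(n+1)(2n+1)/3]$, $n\ge2$, and are irrelevant.

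\bigskip

Next we prove that (\ref{Xi}) has {\it exactly one positive root}. Put $M(\lambda)=\av{\cos u}$. For $\lambda>0$ the function $\chi$ is positive and convex, so
\[
\int_0^\infty\chi\cos u\,\dd u=\int_0^\infty\chi''\,(1-\cos u)\,\dd u>0 .
\]
Thus $0<M<1$. It follows that a positive root exists and that every such root lies in the interval $4y<\lambda^2<8y$. It remains to show that $\Xi$ increases there.

Let $\tau$ be the time in which the diffusion with generator $w_0\partial_u^2$ reaches $0$ from $u$. Then $\chi$ is the expectation of $e^{-\lambda\tau}$, and $k=-\lambda\partial_\lambda\chi$ is the expectation of $\lambda\tau e^{-\lambda\tau}$. Hence $0\le k\le1/e$. Passage times over adjacent intervals are independent and additive, so $k/\chi$ increases with $u$. The equation $k''=\lambda(k-\chi)/w_0$ then shows that $k$ is first concave and afterwards convex. As $k$ vanishes at both ends, it has a single maximum, and
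\[
-\lambda M'\int\chi=\int k\cos u-M\int k\le-\int k'\sin u\le\frac2e .
\]
To bound $\int\chi$ from below we use $\rho=4\sqrt y\,\sin(u/2)\le w_0$. Two integrations by parts give
\[
\lambda\int_0^\infty\chi\ge\int_0^{2\pi}\rho\,\chi''\ge2\sqrt y-\sqrt y\int_0^\infty\chi .
\]
For $\lambda^2\le8y$ this implies $\int\chi\ge2/(1+\sqrt8)>\frac12$, and hence $-\lambda M'<2$. Therefore $\lambda\Xi'>2\lambda^2-8y>0$ on the whole interval, which completes the proof.

\bigskip

For {\it small} $\mu$ we have $w_0\simeq2\sqrt{\te}\,u$. Then $\chi=2\sqrt{\kappa u}\,K_1(2\sqrt{\kappa u})$ with $\kappa=\lambda/(2\sqrt{\te})\simeq\sqrt\mu$. One finds $\int\chi=1/\kappa$ and $\int\chi\cos u=\kappa\int\chi\,(1-\cos u)/u\simeq\kappa\ln(1/\kappa)$. Thus
\begin{equation}
\lambda_0=2\sqrt{\frac{\epsilon\mu}{1+\mu}}\left[1-\frac\mu8\ln\frac1\mu+O(\mu)\right].
\end{equation}
In this limit the layer follows the unstable mode adiabatically, and the change of the cusp compensates (\ref{source}). Only the amplitude of $\Delta$ then varies, and it relaxes at the rate $\te$. This gives $\lambda(\lambda+\te)=8y$, which reduces for $\mu\ll\epsilon$ to the result $1/\nu=4\mu$ of [1,6].

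\bigskip

For {\it infinite} $p$ we have $\te=0$, $y=\epsilon/2$ and $w_0=4\sqrt y\,|s|$, with $s=\sin(u/2)$. All functions to be averaged are symmetric about the centre of each period. We may therefore work on $0<u<\pi$ with $\chi'(\pi)=0$. Put
\[
\lambda=\Lambda\sqrt y,\qquad J_n=\int_0^\pi\chi s^n\,\dd u,\qquad r_n=J_n/J_{n-1}.
\]
Multiplying (\ref{chi}) by $s^n$ and integrating gives $\Lambda J_{n-1}=n(n-1)J_{n-2}-n^2J_n$ for $n\ge2$. In particular $\av{\cos u}=\Lambda r_1/2$. The problem reduces to
\begin{equation}
r_{n-1}=\frac{n(n-1)}{\Lambda+n^2r_n},\qquad\Xi/y=\Lambda^2+2\Lambda r_1-8=0 .
\label{rec}
\end{equation}

This form also excludes complex unstable roots. Let ${\rm Re}\,\Lambda\ge0$. Since $\chi(\pi)\ne0$, we have $r_n\to1$ for large $n$. The recursion preserves ${\rm Re}\,r_n>0$, so $J_0\ne0$ and ${\rm Re}\,r_1>0$. Hence $\Lambda\mapsto8/(\Lambda+2r_1)$ maps the closed right half plane holomorphically into the open one. By Schwarz's lemma it has at most one fixed point, and this is the positive root.

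For large $n$ the recursion gives
\[
\ln r_n=-\frac1{2n}-\frac{\Lambda}{2n^2}+\frac{1+3\Lambda}{12n^3}+\frac{5\Lambda}{16n^4}+\dots
\]
Descending from $n=10$, one obtains $r_1=0.39812$ at $\Lambda=2.45$ and $r_1=0.39748$ at $\Lambda=2.46$. Therefore
\[
\Lambda=2.4587,\qquad\Xi'(\lambda_0)=5.40\sqrt y .
\]

For the correction we expand $f=\sqrt y\,\sum_{n\ge1}b_ns^n$. Equation (\ref{psi}) with $Q=0$ becomes
\[
(n+2)(n+1)\,b_{n+1}-\Lambda b_n-n^2b_{n-1}=(\Lambda^2-4)\,\delta_{n0}-8\,\delta_{n2},
\]
with $b_0=b_{-1}=0$. The coefficients and the moments $m_n=J_n/J_0$ are
\begin{center}\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|rrrrrrrrrr}
$n$&1&2&3&4&5&6&7&8&9&10\\\hline
$m_n$&.3976&.2556&.1952&.1617&.1403&.1252&.1139&.1052&.0981&.0922\\
$b_n$&1.0225&.4190&$-.2400$&.1591&$-.1150$&.0879&$-.0700$&.0575&$-.0482$&.0412
\end{tabular}
\end{center}
and $m_{11}=.0873$. In these terms $\av{w_0'f'}=yS$, where $S=\sum_nnb_n(m_{n-1}-m_{n+1})$. The series alternates. Its partial sums for $n=8,9,10$ are $0.8884$, $0.8828$ and $0.8873$, and repeated averaging gives $S=0.8853$. From (\ref{Q}),
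\[
\av Q=y^{3/2}\,[\,\Lambda+8m_1-4\Lambda m_2-\Lambda(S-b_1)\,]=3.463\,y^{3/2}.
\]
Thus $1/\nu=2.4587\sqrt y-0.641\,y$, which is (\ref{nuinf}).

\bigskip

The {\it other exponents} follow from the fixed point alone. The stiffness grows as $L^{y_*}$, and $\overline{u^2}$ grows as $[4+O(\epsilon)]\ln L$. The energy exponent $\theta=D-2+y_*$ and the exponent $\beta$ of the order parameter $\overline{e^{i\phi}}$ are therefore
\begin{equation}
\theta=2-\frac\epsilon2\left(1+\frac{p_c^2}{p^2}\right)+O(\epsilon^2\ln\epsilon),\qquad
\frac\beta\nu=\frac2{p^2}\,[1+O(\epsilon)].
\end{equation}
The leading terms do not depend on (\ref{source}). They connect the values $\theta=2-\epsilon$ and $\beta/\nu=\pi^2\epsilon/18$ at $p_c$ [1] with $\theta=2-\epsilon/2$ for interfaces [7]. Neither has a correction of relative order $\sqrt\epsilon$, so (\ref{nu}) determines $\beta$ to the same accuracy as $\nu$.

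In {\it three dimensions}, (\ref{nuinf}) gives $\nu\approx0.7$ instead of the earlier $0.5$. Unlike the earlier estimate, it respects the bound $\nu\ge2/D$ for disordered systems [12]. It is still well below the ground state values, $\nu\approx1.3$ for periodic media and $1.4\pm0.2$ for interfaces [9]. Two terms of a series in $\sqrt\epsilon$ do not resolve this discrepancy.

One point of the stability analysis remains open. At finite $\mu$ we have shown that $\Xi$ has a single positive root, but complex roots with positive real part have been excluded only for $p=\infty$. For finite $\mu$ the identification of this root with $1/\nu$ rests on the usual assumption that the transition is reached by tuning one parameter. Vortices and a finite misfit have been left out throughout; their effect on the phase diagram is discussed in [1].

\bigskip\noindent
{\bf References}\\[2mm]
{\small
\begin{tabular}{rp{13cm}}
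1.&T. Nattermann, T. Emig and S. Bogner, {\it Disorder Driven Lock-In Transitions of CDWs and Related Structures}, arXiv preprint (August 1999).\\
2.&G. Gr\"uner, {\it Density Waves in Solids} (Addison--Wesley, 1994); L. Balents and D. R. Nelson, {\it Phys. Rev. B} {\bf 52}, 12951 (1995).\\
3.&D. S. Fisher, {\it Phys. Rev. Lett.} {\bf 56}, 1964 (1986); T. Giamarchi and P. Le Doussal, {\it Phys. Rev. Lett.} {\bf 72}, 1530 (1994).\\
4.&P. Chauve, P. Le Doussal and K. J. Wiese, {\it Phys. Rev. Lett.} {\bf 86}, 1785 (2001); P. Le Doussal, K. J. Wiese and P. Chauve, {\it Phys. Rev. E} {\bf 69}, 026112 (2004).\\
5.&A. A. Fedorenko, P. Le Doussal and K. J. Wiese, {\it EPL} {\bf 105}, 16002 (2014).\\
6.&T. Emig and T. Nattermann, {\it Phys. Rev. Lett.} {\bf 79}, 5090 (1997); {\it Eur. Phys. J. B} {\bf 8}, 525 (1999).\\
7.&T. Emig and T. Nattermann, {\it Phys. Rev. Lett.} {\bf 81}, 1469 (1998).\\
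8.&J.-P. Bouchaud and A. Georges, {\it Phys. Rev. Lett.} {\bf 68}, 3908 (1992).\\
9.&J. D. Noh and H. Rieger, {\it Phys. Rev. Lett.} {\bf 87}, 176102 (2001); {\it Phys. Rev. E} {\bf 66}, 036117 (2002).\\
10.&G. Parisi and N. Sourlas, {\it Phys. Rev. Lett.} {\bf 43}, 744 (1979).\\
11.&D. J. Amit, Y. Y. Goldschmidt and G. Grinstein, {\it J. Phys. A} {\bf 13}, 585 (1980); S. Lukyanov, {\it Nucl. Phys. B} {\bf 522}, 533 (1998); J. Balog and \'A. Heged\H{u}s, hep-th/0003258.\\
12.&J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, {\it Phys. Rev. Lett.} {\bf 57}, 2999 (1986).
\end{tabular}}

\end{document}
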